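\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\l{\lambda}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CY}{\mathcal Y}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\tL}{\widetilde{\mathcal L}}
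\newcommand{\bc}{\mathbf c}
\newcommand{\sm}{\mathsf m}
\newcommand{\sN}{\mathsf N}
\newcommand{\tr}{\mathsf t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\begin{document}

\title[Affine Richardson varieties in all degrees]{Affine Richardson varieties and quantum Schubert products in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Yu attached an affine Richardson variety to each tilted Bruhat interval, and showed that loop evaluation sends its class to the lowest term of a quantum Schubert product. We remove the restriction to the minimal degree. In every degree, we obtain an affine Richardson variety as a flat limit of birational models of the two-point Gromov--Witten variety. It represents the corresponding coefficient of the product, in equivariant quantum cohomology and in equivariant quantum $K$-theory.

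We then compute the pushforward of every affine Richardson variety, with no hypothesis on the Bruhat interval. Finally, we show that the evaluation map is algebraic exactly in the minimal degree, and we prove the conjecture of He and Yu on its image.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Affine Richardson varieties and rational curves}
Let $G$ be a simple, simply connected complex group with Weyl group $W_0$, flag variety $\CB=G/B$ and affine flag variety $\tB$. For $u,v\in W_0$, let $\sigma^u$ and $\sigma_v$ be the classes of the opposite Schubert variety $\CB^u$ and of the Schubert variety $\CB_v$. The smallest degree occurring in the quantum product $\sigma^u\star\sigma_v$ is the weight $\wt(u,v)$ of a shortest path in the quantum Bruhat graph \cite{Pos05}.

In type $A$, Gao--Gao--Gao \cite{GGG26} represented this lowest term by a subvariety of $\CB$, their tilted Richardson variety. He--Yu \cite{HY26} treated all types by means of Richardson varieties $\tB_{a,b}\subset\tB$. They proved that their models do not depend on the choices made \cite[Theorem A]{HY26}, and that a continuous evaluation map $e_x:\tB\to\CB$ sends the class of a model to the coefficient of $q^{\wt(u,v)}$ in $\sigma^u\star\sigma_v$ \cite[Theorem D]{HY26}. Their proof of the latter formula replaces a cup product of divisors by the quantum product, and this step needs the degree to be minimal.

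This paper treats all degrees. We work over $\BC$ throughout.

\subsection{Affine models in arbitrary degree}
Let $u,v,x\in W_0$. Let $d$ and $\mu$ be elements of the coroot lattice such that $\mu$ and $\mu+d$ are dominant regular. Set
\[
\CT_{u,v,d}^{\mu,x}=\tB_{a,b},\qquad\text{where } a=ut^{-\mu}x^{-1},\quad b=vt^{-\mu-d}x^{-1}.
\]
The models of He--Yu are of this form with $d=\wt(u,v)$. Let $M_d(u,v)$ be the variety of three-pointed genus zero stable maps of degree $d$ that send the first two marked points to $\CB^u$ and $\CB_v$. Both varieties are nonempty exactly when $d\ge\wt(u,v)$.

\begin{thmintro}\label{thm:A}
Let $d\ge\wt(u,v)$.
\begin{enumerate}
\item The open stratum of $\CT_{u,v,d}^{\mu,x}$ is isomorphic to a dense open subset of $M_d(u,v)$ which depends on neither $\mu$ nor $x$.
\item $\CT_{u,v,d}^{\mu,1}$ is the special fiber of a flat projective family whose general fiber has rational singularities and is birational to $M_d(u,v)$. Evaluation at the third marked point is a morphism on the general fiber.
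\item If $d\ne\wt(u,v)$, the stratified varieties $\CT_{u,v,d}^{\mu,x}$ fall into infinitely many isomorphism classes as $\mu$ varies.
\end{enumerate}
\end{thmintro}

By (3), the independence theorem of He--Yu fails in every higher degree. Parts (1) and (2) take its place. For one family of intervals, a description of the open stratum by spaces of maps is due to Finkelberg--Kuznetsov--Rybnikov \cite{FKR18}, and (1) follows their idea. The family in (2) lies inside a version of Gaitsgory's degeneration of $\Gr\times\CB$ to $\tB$ \cite{Gai01}, where $\Gr$ is the affine Grassmannian. The main point is to determine its special fiber.

\subsection{Quantum products}
For $x=1$, the map $e_x$ is the evaluation $\ev_1$ of unitary loops at $1$. Write $\CO^u$ and $\CO_v$ for the $K$-classes of $\CB^u$ and $\CB_v$.

\begin{thmintro}\label{thm:B}
Let $\CT=\CT_{u,v,d}^{\mu,1}$, with $d$ arbitrary. The following identities hold equivariantly for the maximal torus.
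\begin{enumerate}
\item $(\ev_1)_*[\CT]=[q^d](\sigma^u\star\sigma_v)$.
\item $(\ev_1)_*[\CO_{\CT}]$ is the pushforward of $[\CO_{M_d(u,v)}]$ under evaluation at the third marked point.
\item If $\mu$ is sufficiently dominant, then $(\ev_1)_*[\CJ]=[q^d](\CO^u\star\CO_v)$ in quantum $K$-theory, where $\CJ$ is the ideal sheaf of an explicit union of strata of $\CT$.
\end{enumerate}
\end{thmintro}

Thus every three-point genus zero Gromov--Witten invariant of $\CB$, and hence of any $G/P$, is an intersection number on one affine Richardson variety.

The theorem of Peterson and Lam--Shimozono \cite{LS10}, and its $K$-theoretic form due to Kato \cite{Kat25}, express quantum products through the Pontryagin product of $\Gr$. Theorem \ref{thm:B} is a close relative of these results, but its proof uses neither of them. It shares with Chow's proof of Peterson's theorem \cite{Chow} the use of sections of the flag bundle over $\Gr\times\BP^1$.

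\subsection{Arbitrary affine Richardson varieties}
It is natural to ask whether Theorem \ref{thm:B}(1) holds for every $x$, as it does in the minimal degree. It does not. We obtain the correct statement by computing the class of every affine Richardson variety.

The equivariant homology of $\CB$ is the nil Hecke ring. It has a product $\circ$ and an anti-involution $\tr$. Each element $a$ of the affine Weyl group $W_{\aff}$ has a nonempty set $\LP(a)\subset W_0$ of length positive elements, which is a singleton away from the walls. See \S\ref{sec:nilHecke} and \S\ref{sec:general} for the definitions.

\begin{thmintro}\label{thm:C}
Let $a,b\in W_{\aff}$. Choose $x\in\LP(a)$ and write $a=ut^{-\mu}x^{-1}$. For $y\in\LP(b)$, write $b=v_yt^{-\nu_y}y^{-1}$. Then
\[
(\ev_1)_*[\tB_{a,b}]=\sum_{y\in\LP(b)}(-1)^{\ell(y)}\,[q^{\nu_y-\mu}]\Bigl((\sigma^u\star\sigma_{v_y})\circ(\sigma^y\star\sigma_x)^{\tr}\Bigr).
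\]
\end{thmintro}

Schremmer \cite{Sch24} describes the affine Bruhat order by a sum of two weights in the quantum Bruhat graph. In Theorem \ref{thm:C}, each weight is replaced by the whole quantum product of which it is the lowest degree. It follows that Theorem \ref{thm:B}(1) extends to a given $x$ in all degrees if and only if $\sigma^x\star\sigma_x$ has no quantum terms. This condition fails for $x=s_2$ in type $A_3$.

Theorem \ref{thm:K-general} gives a $K$-theoretic formula for all $a,b$. It is less explicit, since it contains the inverse of a matrix of Gromov--Witten classes.

\subsection{The image of the evaluation map}
Let $\Gamma_d(u,v)\subset\CB$ be the two-point curve neighborhood, that is, the image of $M_d(u,v)$ under evaluation at the third marked point.

\begin{thmintro}\label{thm:D}
Let $d\ge\wt(u,v)$, and assume that $\<\mu+d,\a_i\>\ge3$ for all simple roots $\a_i$. Then $e_x$ restricts to a morphism on $\CT_{u,v,d}^{\mu,x}$ if and only if $d=\wt(u,v)$. In that case, its image is $\Gamma_d(u,v)$.
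\end{thmintro}

This proves \cite[Conjecture E]{HY26}. It also shows why the family in Theorem \ref{thm:A} is needed in higher degrees.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects notation and quoted results. Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:models}, \ref{sec:products}, \ref{sec:arbitrary} and \ref{sec:image}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{The affine flag variety}
Our conventions are those of \cite{HY26}. Let $B,B^-$ be opposite Borel subgroups with unipotent radicals $U,U^-$, and let $T=B\cap B^-$. Let $\Phi^+$ be the set of positive roots, $\{\a_i\}_{i\in I}$ the simple roots, $\theta$ the highest root and $\rho$ the half-sum of $\Phi^+$. The coroot lattice $Q^\vee=H_2(\CB,\BZ)$ carries the dominance order. We call $\l\in Q^\vee$ \emph{$n$-regular} if $\<\l,\a_i\>\ge n$ for all $i\in I$. Let $K$ be the compact form given by a pinning, and choose representatives $\dot w\in K$ of the elements $w\in W_0$. Let $V$ be the irreducible $G$-module of highest weight $\rho$, with highest weight vector $\xi_\rho$.

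Let $\CI\subset G[[\e]]$ be the preimage of $B$ under $\e\mapsto0$, and let $\CI^-\subset G[\e^{-1}]$ be the preimage of $B^-$ under $\e\mapsto\infty$. We have the projection
\[
\pi:\tB=G((\e))/\CI\longrightarrow\Gr=G((\e))/G[[\e]].
\]
The translation $t^\l\in W_{\aff}=Q^\vee\rtimes W_0$ is represented by the loop $\e^\l$. It sends the affine root $\a+m\d$ to $\a+(m+\<\l,\a\>)\d$. Put
\[
\tB_b=\bigsqcup_{c\le b}\CI c\CI/\CI,\qquad
\tB^a=\bigsqcup_{c\ge a}\CI^-c\CI/\CI,\qquad
\tB_{a,b}=\tB^a\cap\tB_b.
\]
These subsets are closed. The variety $\tB_{a,b}$ is nonempty if and only if $a\le b$. It is then irreducible of dimension $\ell(b)-\ell(a)$, normal, and has rational singularities \cite{KS14,Kum17}. Its open stratum $\tB^\circ_{a,b}=(\CI^-a\CI\cap\CI b\CI)/\CI$ is dense.

For $1$-regular $\l$ we have $\ell(zt^{-\l}y^{-1})=\ell(z)+\<\l,2\rho\>-\ell(y)$. In particular, $zt^{-\l}$ is the maximal element of $zt^{-\l}W_0$. For $2$-regular $\l$ and $\l'$, Schremmer's criterion \cite[Theorem 4.2]{Sch24}, in the form given in \cite[Theorem 2.1]{HY26}, reads
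\begin{equation}\label{eq:Sch}
zt^{-\l}y^{-1}\le z't^{-\l'}y'^{-1}\iff\wt(z,z')+\wt(y',y)\le\l'-\l.
\end{equation}
The function $\wt$ is nonnegative and satisfies the triangle inequality. Moreover, $\wt(z,z')=0$ if and only if $z\le z'$, and $\wt(s_i,1)=\a_i^\vee$.

\subsection{Gromov--Witten varieties}
Let $M_d(u,v)\subset\overline M_{0,3}(\CB,d)$ be as in the introduction. It is empty unless $d\ge0$. Let $\mathrm p:M_d(u,v)\to\CB$ be evaluation at the third marked point. If $M_d(u,v)$ is nonempty, it is irreducible and has rational singularities \cite[\S3]{BCMP13}. Placing the marked points at $\infty,0,1$, we obtain an open subset
\[
M_d^\circ(u,v)=\{f:\BP^1\to\CB\mid \deg f=d,\ f(\infty)\in B^-\dot uB/B,\ f(0)\in B\dot vB/B\},
\]
on which $\mathrm p(f)=f(1)$. It is dense by Kleiman transversality.

We identify $H_T^*(\CB)$ with $H^T_*(\CB)$. These groups have no torsion, so we may take rational coefficients. Set
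\[
N^d_{u,v}=\mathrm p_*[M_d(u,v)]\in H^T_*(\CB),\qquad \sN^d_{u,v}=\mathrm p_*[\CO_{M_d(u,v)}]\in K_T(\CB),
\]
and let $N_{u,v}=\sum_dq^dN^d_{u,v}$ and $\sN_{u,v}=\sum_dq^d\sN^d_{u,v}$. By the definition of the quantum product, $N_{u,v}=\sigma^u\star\sigma_v$.

\subsection{Loop evaluation and nil Hecke rings}\label{sec:nilHecke}
Let $S=H_T^*(\mathrm{pt})$ and $R=K_T(\mathrm{pt})$. For a character $\l$, let $\CL_\l=G\times^B\BC_\l$ and $\tL_\l=G((\e))\times^{\CI}\BC_\l$. Define ring homomorphisms $\bc:S\to H_T^*(\CB)$ and $\bc:R\to K_T(\CB)$ by $\bc(\l)=c_1^T(\CL_\l)$ and $\bc(e^\l)=[\CL_\l]$. We identify a class $C$ on $\CB$ with the operator $F\mapsto\int_{\CB}C\cdot\bc(F)$, or $F\mapsto\chi_T(C\cdot\bc(F))$ in $K$-theory. This gives
\[
H^T_*(\CB)=\End_{S^{W_0}}(S),\qquad K_T(\CB)=\End_{R^{W_0}}(R);
\]
see \cite{KK90,Kum02}. We write $\circ$ for composition. The class of the point $\dot xB$ is the operator $x$. The class $[\CB]$ is an operator $\tau:S\to S^{W_0}$ of degree $-\ell(w_0)$, where $w_0$ is the longest element, and $\tau\circ x=(-1)^{\ell(x)}\tau$. The $S^{W_0}$-module $S$ is free with generators of degree at most $\ell(w_0)$, and $(F,F')=\tau(FF')$ is a perfect pairing on it. We denote the adjoint of $C$ by $C^{\tr}$. For example, $\tau^{\tr}=\tau$ and $x^{\tr}=(-1)^{\ell(x)}x^{-1}$.

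Let $L_{\mathrm{alg}}K$ be the group of loops in $G[\e^{\pm1}]$ that map the unit circle into $K$. Then $\tB$ is homeomorphic to $L_{\mathrm{alg}}K/(K\cap T)$. Following \cite{HY26}, put
\[
e_x(k\CI)=k(1)\dot xB\quad(k\in L_{\mathrm{alg}}K),\qquad \ev_1=e_1.
\]
These maps are continuous and $(K\cap T)$-equivariant, and $e_x^*\CL_\l\cong\tL_{x(\l)}$ as equivariant topological line bundles. Hence $(e_x)_*C=((\ev_1)_*C)\circ x$. For a $T$-equivariant coherent sheaf $\mathcal G$ on some $\tB_b$, we define $(\ev_1)_*[\mathcal G]$ by the projection formula: it is the operator $e^\l\mapsto\chi_T(\mathcal G\otimes\tL_\l)$.

We recall the Kostant--Kumar description of these classes \cite{KK90,Kum02,LLS22}. Let $W_{\aff}$ act on $S$ and $R$ through $W_0$, and put $\a_0=-\theta$. In the twisted group algebras of $W_{\aff}$ over the fraction fields of $S$ and $R$, set
\[
A_i=\a_i^{-1}(s_i-1),\qquad D_i=(1-e^{\a_i})^{-1}(1-e^{\a_i}s_i)\qquad(i\in I\cup\{0\}).
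\]
Reduced words give elements $A_b$ and $D_b$. We have $A_bA_c=A_{bc}$ if $\ell(bc)=\ell(b)+\ell(c)$, and $A_bA_c=0$ otherwise. We also have $D_bD_c=D_{b*c}$, where $*$ is the Demazure product. Localization identifies $[\tB_b]$ with $A_b$, the class $[\CO_{\tB_b}]$ with $D_b$, and multiplication by $\ev_1^*\bc(F)$ with right multiplication by $F$. The map $(\ev_1)_*$ sends an element to the operator by which it acts on $S$ or $R$. In particular, $(\ev_1)_*[\mathcal G]$ does lie in $K_T(\CB)$.

Put $r_{a,b}=(\ev_1)_*[\tB_{a,b}]$. The classes of the $\tB^a$ are dual to those of the $\tB_a$. This gives the first formula below, and the second one defines operators $\sm_{a,b}$:
\begin{equation}\label{eq:Chev}
A_bF=\sum_{a\le b}r_{a,b}(F)A_a,\qquad D_bF=\sum_{a\le b}\sm_{a,b}(F)D_a.
\end{equation}
By Kumar's duality and Tor vanishing theorems \cite[\S\S3, 5]{Kum17}, $\sm_{a,b}$ is the pushforward of the ideal sheaf of $\bigcup_{c>a}\tB_{c,b}$ in $\tB_{a,b}$. Unions of Richardson varieties have reduced intersections, by the compatible splittings of \cite[Proposition 5.3]{KS14}. So if $\Omega$ is an upper set in $\{c\mid c\le b\}$, induction on $|\Omega|$ gives
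\begin{equation}\label{eq:union}
(\ev_1)_*[\CO_X]=\sum_{c\in\Omega}\sm_{c,b}\qquad\text{for }X=\bigcup_{c\in\Omega}\tB_{c,b}.
\end{equation}

\section{Affine models in arbitrary degree}\label{sec:models}

In this section, $\mu$ and $\nu=\mu+d$ are $1$-regular, $a=ut^{-\mu}x^{-1}$ and $b=vt^{-\nu}x^{-1}$. We abbreviate $M^\circ=M_d^\circ(u,v)$.

\subsection{The open stratum}
Let $f\in M^\circ$. On the formal disc at $0$ we can write $f=h\dot vB$ with $h\in\CI$. Define
\[
j(f)=h\dot v\e^{-\nu}\dot x^{-1}\CI\in\CI b\CI/\CI.
\]
This does not depend on $h$, because
\begin{equation}\label{eq:contract}
\dot x\e^{\l}B[[\e]]\e^{-\l}\dot x^{-1}\subset\CI\qquad\text{for $1$-regular }\l.
\end{equation}
There is a unique choice with $h\dot v\in\dot vU^-[[\e]]$, and it depends algebraically on $f$. So $j$ is a $T$-equivariant morphism.

\begin{proposition}\label{prop:open}
The map $j$ is an isomorphism from $M^\circ$ onto $\tB^\circ_{a,b}$, and $\pi j$ is injective. For each $f\in M^\circ$ there is $h^-\in\CI^-$ such that
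\begin{equation}\label{eq:minus}
f=h^-\dot uB\ \text{ on }\BP^1\setminus\{0\},\qquad j(f)=h^-\dot u\e^{-\mu}\dot x^{-1}\CI.
\end{equation}
\end{proposition}

\begin{proof}
Every $B$-bundle on the affine line is trivial. So $f=h^-\dot uB$ away from $0$, for some $h^-\in\CI^-$. The transition function $p=(h\dot v)^{-1}h^-\dot u$ lies in $B((\e))$, and
\begin{equation}\label{eq:degree}
\deg f=d\iff p\in\e^{-d}\,T[[\e]]\,U((\e)).
\end{equation}
Write $p=\e^{-d}p_+p_-$, where $p_+\in B[[\e]]$, $p_-\in U[\e^{-1}]$ and $p_-(\infty)=1$. After replacing $h^-\dot u$ by $h^-\dot up_-^{-1}$, we have $p_-=1$. Then
\[
h^-\dot u\e^{-\mu}\dot x^{-1}=h\dot v\e^{-\nu}\dot x^{-1}\cdot\dot x\e^\mu p_+\e^{-\mu}\dot x^{-1}.
\]
By \eqref{eq:contract}, this proves \eqref{eq:minus}. In particular, $j(f)\in\tB^\circ_{a,b}$.

Suppose that $\pi j(f_1)=\pi j(f_2)$, and choose $h_1^-,h_2^-$ as in \eqref{eq:minus}. The element $g=(h_1^-\dot u)^{-1}h_2^-\dot u\in G[\e^{-1}]$ satisfies $\e^\mu g\e^{-\mu}\in G[[\e]]$. The component of weight $\rho-\b$ of $\e^\mu g\e^{-\mu}\xi_\rho$ lies in both $V[[\e]]$ and $\e^{-\<\mu,\b\>}V[\e^{-1}]$. It therefore vanishes for $\b\ne0$. Hence $g\in B[\e^{-1}]$ and $f_1=f_2$.

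Now take a point $g\CI\in\tB^\circ_{a,b}$, with
\[
g=h^-\dot u\e^{-\mu}\dot x^{-1}=h\dot v\e^{-\nu}\dot x^{-1}h',\qquad h^-\in\CI^-,\quad h,h'\in\CI.
\]
The group $\dot x^{-1}B\dot x$ is the product of its intersections with $U^-$ and with $B$. So $\dot x^{-1}h'\dot x=np_+$, where $n\in U^-[[\e]]$, $p_+\in B[[\e]]$ and $\dot xp_+\dot x^{-1}\in\CI$. Since $\e^{-\nu}n\e^\nu\equiv1\bmod\e$, we can absorb $n$ into $h$. We obtain $h^-\dot u=h\dot v\e^{-\nu}p_+\e^\mu$. By \eqref{eq:degree}, the map $f=h^-\dot uB$ belongs to $M^\circ$, and $j(f)=g\CI$.

Thus $j$ is bijective. If the two varieties are nonempty, then $M^\circ$ is irreducible and $\tB^\circ_{a,b}$ is normal. Zariski's main theorem completes the proof.
\end{proof}

Taking $\mu$ very dominant and using \eqref{eq:Sch}, we recover the known fact that $M_d(u,v)\ne\emptyset$ if and only if $d\ge\wt(u,v)$. For all $1$-regular $\mu$ and $\nu$, it follows that
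\begin{equation}\label{eq:nonempty}
a\le b\iff M_d(u,v)\ne\emptyset\iff d\ge\wt(u,v).
\end{equation}

\subsection{The flat family}
In this subsection, $x=1$ and $d\ge\wt(u,v)$. Let $Y\subset\Gr\times\CB$ be the closure of $\{(\pi j(f),f(1))\mid f\in M^\circ\}$.

\begin{theorem}\label{thm:family}
There are a flat projective morphism $\CY\to\BP^1$, an action of $T$ along its fibers, and $T$-equivariant line bundles $\CM_\l$ on $\CY$, with the following properties.
\begin{enumerate}
\item The fiber $\CY_0$ is $\tB_{a,b}$ as a scheme, and $\CM_\l$ restricts to $\tL_\l$ on it.
\item The fiber $\CY_1$ is $Y$, and $\CM_\l$ restricts to the pullback of $\CL_\l$ on it.
\item The map $M^\circ\to Y$ is birational, and $Y$ has rational singularities.
\end{enumerate}
\end{theorem}

We first record a semicontinuity property. By a \emph{parabolic bundle} we mean a $G$-bundle on $\BP^1$ with a reduction to $B$ at $0$ and a reduction to $B^-$ at $\infty$. The ind-variety $\tB$ classifies parabolic bundles with a trivialization over $\BP^1\setminus\{0\}$ that is compatible with the reduction at $\infty$. By \cite[Theorem 3]{DS95}, every family of parabolic bundles acquires such a trivialization after an \'etale surjective base change. Hence the isomorphism classes of parabolic bundles are indexed by $\CI^-\backslash\tB=W_{\aff}$. We call the index the \emph{type}. Since $\tB^a$ is closed,
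\begin{equation}\label{eq:closed}
\text{in any family of parabolic bundles, the locus of type $\ge a$ is closed.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:family}]
\emph{Step 1: construction.} Let $Z=\pi(\tB_b)$. As $b$ is maximal in $bW_0$, we have $\tB_b=\pi^{-1}(Z)$. Let $\CE$ be the universal $G$-bundle on $Z\times\BP^1$. It is trivialized away from $Z\times\{0\}$. Over a point $gG[[\e]]$, its sections on the formal disc are the elements of $gG[[\e]]$. The flag bundle $\CF=\CE/B$ is a projective $T$-variety over $\BP^1$, with
\[
\CF_0=\tB_b,\qquad \CF|_{\BP^1\setminus\{0\}}=Z\times\CB\times(\BP^1\setminus\{0\}).
\]
The line bundle $\CM_\l=\CE\times^B\BC_\l$ restricts to $\tL_\l$ on $\CF_0$, and to the pullback of $\CL_\l$ elsewhere.

Let $f\in M^\circ$. The loop $g=h\dot v\e^{-\nu}$ defining $j(f)$ satisfies $gB=f$ on the punctured disc. So $f$ extends to a section $s_f$ of $\CF$ over $\{\pi j(f)\}\times\BP^1$, with $s_f(0)=j(f)$. These sections form a morphism $s:M^\circ\times\BP^1\to\CF$. Let $\CY$ be the closure of its image. It is integral and dominates $\BP^1$, so it is flat over $\BP^1$.

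Since $\pi j$ is injective, it maps some dense open subset $M'\subset M^\circ$ isomorphically onto an open subset of $\overline{\pi j(M^\circ)}$. The image of a section of a projective morphism is closed. Therefore
\begin{equation}\label{eq:openimm}
s:M'\times\BP^1\longrightarrow\CY\quad\text{is an open immersion.}
\end{equation}
For the same reason, $M'\to Y$ is an open immersion.

\emph{Step 2: the general fiber.} For $\zeta\in\BC^*$, the loop rotation $\mathrm{rot}_\zeta:g(\e)\mapsto g(\zeta\e)$ preserves $Z$. It sends $j(f)$ to $j(f_\zeta)$, where $f_\zeta(\e)=f(\zeta\e)$. The automorphism of $Z\times\CB\times\BC^*$ that applies $\mathrm{rot}_\zeta$ to the first factor thus sends
\[
s_f(\zeta)=(\pi j(f),f(\zeta),\zeta)\quad\text{to}\quad(\pi j(f_\zeta),f_\zeta(1),\zeta).
\]
It identifies $\CY|_{\BC^*}$ with $Y\times\BC^*$, and it is the identity over $\zeta=1$. This proves (2).

\emph{Step 3: the special fiber.} A point of $\CF$ over $\zeta\in\BC$ gives a $G$-bundle on $\BP^1$ with a reduction to $B$ at $\zeta$. The trivialization gives a reduction to $B^-$ at $\infty$. Pulling back by the automorphism $\e\mapsto\e+\zeta$ of $\BP^1$, we get a family of parabolic bundles parametrized by $\CF|_{\BC}$. Over $\zeta=0$, it is the tautological family on $\tB_b$.

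We claim that $s_f(\zeta)$ has type $a$ for all $f\in M^\circ$ and $\zeta\in\BC$. Choose $h^-$ as in \eqref{eq:minus}. It defines an isomorphism from the bundle of $\dot u\e^{-\mu}G[[\e]]$ to the bundle of $\pi j(f)$. This isomorphism respects the reductions at $\infty$ and carries the constant section $\dot uB$ to $s_f$. The first bundle, its reduction at $\infty$ and its constant section are all induced from the $T$-bundle with transition function $\e^{-u(\mu)}$. A $T$-bundle on $\BP^1$ is determined by its degree, so it is isomorphic to its translates. Hence the type of $s_f(\zeta)$ does not depend on $\zeta$. It equals $a$ at $\zeta=0$, which proves the claim.

By \eqref{eq:closed}, every point of $\CY_0$ lies in $\tB^a\cap\tB_b$. On the other hand, $\CY_0$ contains $j(M^\circ)=\tB_{a,b}^\circ$. So $(\CY_0)_{\mathrm{red}}=\tB_{a,b}$, which is irreducible and normal. By \eqref{eq:openimm}, $\CY_0$ is generically reduced. Hironaka's lemma \cite[III, Lemma 9.12]{Har77} says that a Cartier divisor in a variety with these properties is reduced. This proves (1).

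Finally, having rational singularities is an open condition on the fibers of a flat projective family \cite[Th\'eor\`eme 4]{Elk78}. It holds for $\CY_0$, so by Step 2 it holds for $Y$.
\end{proof}

\subsection{Dependence on the translation}
We return to arbitrary $x$.

\begin{lemma}\label{lem:surface}
Suppose that $d-\a_i^\vee\ge\wt(u,v)$ and that $n=\<\nu,\a_i\>-2$ is positive.
\begin{enumerate}
\item $\tB_{a,b}$ contains a curve on which $\tL_{-x(\rho)}$ has degree $-1$.
\item The closure of some stratum of $\tB_{a,b}$ is a normal surface with a point whose local class group is finite of order at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b'=vt^{-(\nu-\a_i^\vee)}x^{-1}$. Since $\nu-\a_i^\vee$ is $1$-regular, \eqref{eq:nonempty} gives $a\le b'\le b$. So $\Sigma=\tB_{b',b}$ is a normal surface in $\tB_{a,b}$. Choose $m,m'\in\{0,1\}$ minimal such that $\g=-x(\a_i)+m\d$ and $\b=v(\a_i)+m'\d$ are positive. Then $\d-\g$ and $\d-\b$ are positive, and so are
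\[
b'(\g)=-v(\a_i)+(m+n)\d,\qquad b'^{-1}(\b)=x(\a_i)+(m'+n)\d.
\]
It follows that
\[
b'<b's_\g<b's_\g s_{\d-\g}=b,\qquad b'<s_\b b'<s_{\d-\b}s_\b b'=b.
\]
On the invariant curve joining $b'$ to $b's_\g$, the bundle $\tL_{-x(\rho)}$ has degree $\<-x(\a_i^\vee),x(\rho)\>=-1$. This proves (1).

The product of $T$ and the loop rotations acts on $\Sigma$. Up to sign, the two curves through $b'$ have weights $b'(\g)$ and $\b$, and the curve from $b's_\g$ to $b$ has weight $b'(\g)+\d$. So $\Sigma$ is a toric surface whose character lattice contains $\BZ v(\a_i)+\BZ\d$. The order of the local class group at $b'$ is the index of $\BZ b'(\g)+\BZ\b$ in the character lattice. It is at least $n$, because $b'(\g)+\b=(n+m+m')\d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Parts (1) and (2) are Proposition \ref{prop:open} and Theorem \ref{thm:family}. In any one model, the closures of the two-dimensional strata have finitely many singular points. The number $n$ in Lemma \ref{lem:surface} is unbounded as $\mu$ varies. This proves (3).
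\end{proof}

\section{Fundamental classes and quantum products}\label{sec:products}

In this section, $x=1$, $a=ut^{-\mu}$, $b=vt^{-\nu}$ with $\nu=\mu+d$, and $\CT=\tB_{a,b}$.

\subsection{Gromov--Witten classes}

\begin{theorem}\label{thm:class}
If $\mu$ and $\nu$ are $1$-regular, then
\[
(\ev_1)_*[\CT]=N^d_{u,v},\qquad(\ev_1)_*[\CO_{\CT}]=\sN^d_{u,v}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:nonempty}, all four classes vanish unless $d\ge\wt(u,v)$. In that case, the divisors $\CY_0$ and $\CY_1$ of Theorem \ref{thm:family} differ by the divisor of a $T$-invariant rational function. So each $\CM_\l$ has the same equivariant Euler characteristic on both, and each polynomial in the classes $c_1^T(\CM_\l)$ has the same integral over both. If $\mathrm{pr}:Y\to\CB$ is the projection, this says that
\[
(\ev_1)_*[\CT]=\mathrm{pr}_*[Y],\qquad(\ev_1)_*[\CO_{\CT}]=\mathrm{pr}_*[\CO_Y].
\]
Let $\widetilde Y$ be a $T$-equivariant resolution of the closure of $M^\circ$ in $Y\times M_d(u,v)$. It maps birationally onto both factors, and the two resulting maps to $\CB$ agree. Both factors have rational singularities. So $[\widetilde Y]$ and $[\CO_{\widetilde Y}]$ push forward to the fundamental class and the structure sheaf of each factor. The theorem follows.
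\end{proof}

\begin{remark}
Let $P\supset B$ be a parabolic subgroup, let $u,v,w\in W_0$ be minimal coset representatives, and let $d_P$ be an effective degree on $G/P$. Let $d\in Q^\vee$ be the unique lift of $d_P$ with $\<d,\a\>\in\{0,-1\}$ for all positive roots $\a$ of the Levi subgroup. Let $w_P$ be the longest element of the Weyl group $W_P$, and let $w_{P'}$ be the longest element of the stabilizer of $d$ in $W_P$. The Peterson--Woodward formula \cite{Woo05} identifies the coefficient of $q^{d_P}\sigma^v$ in $\sigma^u\star\sigma^w$ on $G/P$ with that of $q^d\sigma^{v'}$ on $\CB$, where $v'=vw_Pw_{P'}$. By Theorem \ref{thm:class}, this number is the integral of $\ev_1^*\sigma^w$ over $\CT_{u,v',d}^{\mu,1}$.
\end{remark}

\subsection{The product in quantum $K$-theory}
For $\eta\ge0$, the curve neighborhood $\Gamma_\eta(1,1)$ of the point $B$ is a Schubert variety $\CB_{z_\eta}$. Being joined by a stable map of degree $\eta$ is a symmetric and $G$-invariant relation, so $z_\eta^{-1}=z_\eta$. By \eqref{eq:nonempty},
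\begin{equation}\label{eq:z}
y\le z_\eta\iff\wt(y,1)\le\eta.
\end{equation}
By \cite[\S3]{BCMP13} and \cite{BM15}, the degree $\eta$ term of the quantum $K$-metric pairs $\CO_w$ with a class $C$ to give $\chi_T(\CO_{w*z_\eta}\cdot C)$. The quantum product is defined by requiring that its pairing with $C$ under this metric be the series of three-point invariants \cite{Giv00}. In our notation, the product is therefore determined by the recursion
\begin{equation}\label{eq:QK}
\sum_{0\le\eta\le d}\bigl([q^{d-\eta}](\CO^u\star\CO_v)\bigr)\circ D_{z_\eta}=\sN^d_{u,v}\qquad(d\ge0).
\end{equation}

\begin{theorem}\label{thm:QK}
Let $d\ge0$, and assume that $\mu+\eta$ is $2$-regular for all $0\le\eta\le d$. Let $\CJ\subset\CO_{\CT}$ be the ideal sheaf of the union of the $\tB_{c,b}$, taken over those $c\in[a,b]$ that are not maximal in $cW_0$. Then
\[
(\ev_1)_*[\CJ]=[q^d](\CO^u\star\CO_v).
\]
\end{theorem}

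\begin{proof}
Let $c=zt^{-\l}y^{-1}$. Passing to double cosets of $W_0$, we see that $c\le b$ implies $\l\le\nu$. If $\l$ is dominant, then $c\ge a$ implies $\l\ge\mu$. Thus all elements that contribute below have $\mu\le\l\le\nu$, and \eqref{eq:Sch} applies to them. We set $\sm_{c,b}=0$ for $c\not\le b$. For $\eta\ge0$, put
\[
P_\eta=\sum_{z\in W_0}\sm_{zt^{-\mu-\eta-\wt(u,z)},\,b}.
\]
This vanishes unless $\eta\le d$.

Let $c=zt^{-\l}\in[a,b]$ be maximal in its coset, so that $\l-\mu\ge\wt(u,z)$. If $\l-\mu\ge\wt(u,z)+\a_i^\vee$, then $a\le cs_i<c$. Conversely, suppose that $a\le z't^{-\l'}y^{-1}\le c$ with $\l'$ dominant and $y\ne1$. Then
\[
\l-\mu\ge\wt(u,z')+\wt(y,1)+\wt(z',z)>\wt(u,z).
\]
So the elements of $[a,b]$ that lie above no element $c$ occurring in the definition of $\CJ$ are exactly those of the form $zt^{-\mu-\wt(u,z)}$. By \eqref{eq:union}, $(\ev_1)_*[\CJ]=P_0$.

For $i\in I$ we have $D_bD_i=D_b$. Also, $D_iFD_i$ is the product of $D_i$ and the $s_i$-invariant element $D_i(F)\in R$. By induction, $D_b\cdot D_w(F)=D_bFD_{w^{-1}}$ for $w\in W_0$. If $c$ is maximal in $cW_0$, then $cy^{-1}*w^{-1}=c$ if and only if $y\le w^{-1}$. Comparing coefficients of $D_c$ and using \eqref{eq:z}, we obtain
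\[
\sm_{c,b}\circ D_{z_\eta}=\sum_{y:\ \wt(y,1)\le\eta}\sm_{cy^{-1},b}.
\]
Now fix $0\le\eta'\le d$. By this formula, $\sum_\eta P_{\eta'+\eta}\circ D_{z_\eta}$ is the sum of $\sm_{c,b}$ over the elements $c=zt^{-\l}y^{-1}\le b$ with
\[
\l-\mu-\eta'\ge\wt(u,z)+\wt(y,1),
\]
each taken once. These elements form the interval $[ut^{-\mu-\eta'},b]$. By \eqref{eq:union} and Theorem \ref{thm:class},
\[
\sum_{\eta\ge0}P_{\eta'+\eta}\circ D_{z_\eta}=\sN_{u,v}^{d-\eta'}.
\]
This is the recursion \eqref{eq:QK}. Descending induction on $\eta'$ gives $P_{\eta'}=[q^{d-\eta'}](\CO^u\star\CO_v)$, and the case $\eta'=0$ is the theorem.
\end{proof}

Theorems \ref{thm:class} and \ref{thm:QK} together prove Theorem \ref{thm:B}.

\section{Arbitrary affine Richardson varieties}\label{sec:arbitrary}

\subsection{The formula in homology}\label{sec:general}
For $a\in W_{\aff}$, define
\[
\LP(a)=\{x\in W_0\mid x^{-1}(\a)\in\Phi^+\text{ whenever }\a+m\d>0\text{ and }a(\a+m\d)<0\}.
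\]
Up to conventions, these are Schremmer's length positive elements \cite{Sch24}. A product $ac$ is length-additive if and only if no positive root is made negative by both $a$ and $c^{-1}$. Hence, for all sufficiently dominant $\kappa$,
\begin{equation}\label{eq:LP}
x\in\LP(a)\iff\ell(a\cdot xt^{-\kappa})=\ell(a)+\ell(xt^{-\kappa}).
\end{equation}
The set $\LP(a)$ is nonempty. Indeed, if $p$ lies in the base alcove, the inversions of $a$ are affine functions that are positive at $p$ and negative at $a^{-1}p$. So any $x$ making $x^{-1}(p-a^{-1}p)$ dominant lies in $\LP(a)$. If $a=ut^{-\mu}x^{-1}$ with $\mu$ $2$-regular, then every $x(\a)+\d$ with $\a\in\Phi^+$ is an inversion, and so $\LP(a)=\{x\}$.

The proof of Theorem \ref{thm:C} needs the inverse of the matrix $N=(N_{u,v})_{u,v\in W_0}$, whose entries lie in the ring $\End_{S^{W_0}}(S)[q]$.

\begin{lemma}\label{lem:inverse}
The matrix $N$ is invertible, and $(N^{-1})_{y,x}=(-1)^{\ell(y)}(N_{y,x})^{\tr}$.
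\end{lemma}

\begin{proof}
By the symmetry of Gromov--Witten invariants, $\bc(F)\star\sigma_x=\sum_zN_{z,x}(F)\sigma_z$. Let $F,F'\in S$. The evaluation maps of $\overline M_{0,3}(\CB,d)$ are $G$-equivariant, and $\bc(S)$ is the image of $H_G^*(\CB)$. So $\bc(F')\star\bc(F)=\bc(H)$ for some $H\in S[q]$. Since $\int_{\CB}C\star C'=\int_{\CB}C\cdot C'$, we have $\tau(H)=(F',F)$. Associativity gives $\sum_zN_{y,z}(F')N_{z,x}(F)=N_{y,x}(H)$, and therefore
\[
\Bigl(F',\sum_z(N_{y,z})^{\tr}\circ N_{z,x}(F)\Bigr)=\tau\circ N_{y,x}(H).
\]
The operator $\tau\circ N^d_{y,x}$ is $S^{W_0}$-linear and lowers degrees by $\ell(w_0)+\dim M_d(y,x)$. If $\dim M_d(y,x)>0$, it kills the generators of $S$ and so vanishes. By Proposition \ref{prop:open}, $M_d(y,x)$ is nonempty of dimension zero only when $d=0$ and $y=x$. In that case $N^0_{x,x}=x$. The right-hand side is thus $\d_{y,x}(-1)^{\ell(x)}(F',F)$.

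This shows that the stated matrix is a left inverse of $N$. Both are endomorphisms of a free module of finite rank over the commutative ring $S^{W_0}[q]$, so it is also a right inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix $b$ and $u$. For $x\in W_0$, put
\[
E_x=\sum_{\mu:\ x\in\LP(ut^{-\mu}x^{-1})}q^{-\mu}\,r_{ut^{-\mu}x^{-1},\,b}.
\]
This sum is finite. Let $y\in W_0$ and $\eta\in Q^\vee$. Take $\kappa$ sufficiently dominant, and set $c=yt^{-\kappa}$ and $w=ut^{-\kappa-\eta}$. By \eqref{eq:Chev},
\[
A_bA_cF=\sum_{a\le b}\ \sum_{a'\le c}r_{a,b}\bigl(r_{a',c}(F)\bigr)A_aA_{a'}.
\]
We compare the coefficients of $A_w$.

Each $a\le b$ can be written uniquely as $ut^{-\mu}x^{-1}$. Then $aa'=w$ means $a'=xt^{-(\kappa+\eta-\mu)}$. By \eqref{eq:LP}, $A_aA_{a'}\ne0$ if and only if $x\in\LP(a)$. By Theorem \ref{thm:class}, $r_{a',c}=N_{x,y}^{\mu-\eta}$. So the coefficient on the right is given by the operator $[q^{-\eta}]\sum_xE_x\circ N_{x,y}$.

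The left-hand side vanishes if $y\notin\LP(b)$. Otherwise $A_bA_c=A_{bc}$ with $bc=v_yt^{-\nu_y-\kappa}$, and the coefficient is given by $r_{w,bc}=N_{u,v_y}^{\nu_y-\eta}$. As $\eta$ is arbitrary,
\[
\sum_xE_x\circ N_{x,y}=
\begin{cases}q^{-\nu_y}N_{u,v_y}&\text{if }y\in\LP(b),\\0&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:inverse}, $E_x=\sum_{y\in\LP(b)}(-1)^{\ell(y)}q^{-\nu_y}N_{u,v_y}\circ(N_{y,x})^{\tr}$. The theorem follows on taking the coefficient of $q^{-\mu}$.
\end{proof}

\subsection{Dependence on the chamber}

\begin{corollary}\label{cor:chamber}
If $\mu$ and $\mu+d$ are $2$-regular, then
\[
(e_x)_*[\CT_{u,v,d}^{\mu,x}]=[q^d]\Bigl((\sigma^u\star\sigma_v)\circ\bigl(x^{-1}\circ(\sigma^x\star\sigma_x)\bigr)^{\tr}\Bigr).
\]
This class does not depend on $\mu$. It equals $[q^d](\sigma^u\star\sigma_v)$ for all $u,v,d$ if and only if $\sigma^x\star\sigma_x$ has no terms of positive degree in $q$.
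\end{corollary}

\begin{proof}
Here $\LP(a)=\LP(b)=\{x\}$. The formula follows from Theorem \ref{thm:C}, since $(e_x)_*[\tB_{a,b}]=r_{a,b}\circ x$ and $(x^{-1})^{\tr}=(-1)^{\ell(x)}x$. The second factor has constant term $1$, which gives the ``if'' part. For the converse take $u=v=1$, so that the first factor is the identity.
\end{proof}

For $d=\wt(u,v)$, only the constant term of the second factor contributes. We recover \cite[Theorem D]{HY26} in equivariant form.

\begin{example}
Take type $A_3$ and $x=s_2$. The quantum Chevalley formula gives $\sigma^x\star\sigma_x=x+q^{\theta^\vee}\tau$. So the second factor is $1+q^{\theta^\vee}\tau$, and
\[
(e_x)_*[\CT^{\mu,x}_{1,1,\theta^\vee}]=[\CB],\qquad\text{whereas}\quad[q^{\theta^\vee}](\sigma^1\star\sigma_1)=0.
\]
In particular, $e_x$ maps this six-dimensional model onto $\CB$, although $\Gamma_{\theta^\vee}(1,1)$ is a proper subvariety.
\end{example}

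\subsection{The formula in $K$-theory}
Modulo $q$, the matrix $\sN=(\sN_{u,v})$ is triangular, and its diagonal entries are elements of $W_0$. It is therefore invertible over $\End_{R^{W_0}}(R)[[q]]$. Let $\mathsf g$ be the scalar matrix with entries $\mathsf g_{u,v}=\sum_{d\ge\wt(u,v)}q^d$.

For $\kappa$ sufficiently dominant, whether $s_iyt^{-\kappa}>yt^{-\kappa}$ depends only on $i$ and $y$. So for $b\in W_{\aff}$ and any $y\in W_0$, we can write $b*yt^{-\kappa}=v_yt^{-\nu_y-\kappa}$ with $v_y$ and $\nu_y$ independent of $\kappa$. For $y\in\LP(b)$, this agrees with the earlier notation.

\begin{theorem}\label{thm:K-general}
Let $a,b\in W_{\aff}$ and $x\in\LP(a)$, and write $a=ut^{-\mu}x^{-1}$. Then
\[
(\ev_1)_*[\CO_{\tB_{a,b}}]=\sum_{y\in W_0}[q^{\nu_y-\mu}]\bigl(\sN_{u,v_y}\circ(\sN^{-1}\mathsf g)_{y,x}\bigr).
\]
\end{theorem}

\begin{proof}
By the lifting property, $s_i*c\ge c'$ if and only if $c\ge\min(c',s_ic')$. Iterating, we find for each $w\le b$ elements $u_w\in W_0$ and $\l_w\in Q^\vee$ such that
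\begin{equation}\label{eq:adj}
w*c\ge ut^{-\kappa}\iff c\ge u_wt^{-\kappa-\l_w}
\end{equation}
for all $c\in W_{\aff}$ and all sufficiently dominant $\kappa$. Put $\mathsf E_z=\sum_{w:\,u_w=z}q^{\l_w}\sm_{w,b}$.

Expand $D_bD_{yt^{-\kappa}}F=D_{b*yt^{-\kappa}}F$ by \eqref{eq:Chev}, and add the coefficients of all $D_c$ with $c\ge ut^{-\kappa-\eta}$. By \eqref{eq:adj}, \eqref{eq:union} and Theorem \ref{thm:class}, we get
\[
\sum_{w\le b}\sm_{w,b}\circ\sN_{u_w,y}^{-\eta-\l_w}=\sN_{u,v_y}^{\nu_y-\eta}.
\]
As $\eta$ is arbitrary, $\sum_z\mathsf E_z\circ\sN_{z,y}=q^{-\nu_y}\sN_{u,v_y}$. The right-hand side of the theorem is therefore $[q^{-\mu}]\sum_z\mathsf E_z\mathsf g_{z,x}$.

By \eqref{eq:Sch} and \eqref{eq:adj}, this is the sum of $\sm_{w,b}$ over those $w$ with
\[
w*xt^{-\kappa}\ge ut^{-\kappa-\mu}=a\cdot xt^{-\kappa}.
\]
The last product is length-additive. So the lifting property on the right shows that the condition is $w\ge a$. Now apply \eqref{eq:union}.
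\end{proof}

\section{The image of the evaluation map}\label{sec:image}

\subsection{An estimate for matrix coefficients}
Let $\phi\in V^*$ be the coefficient of $\xi_\rho$ in the weight decomposition. Let $\operatorname{ord}$ denote the order of vanishing at $\e=0$, and let $\operatorname{ht}$ denote the height.

\begin{lemma}\label{lem:order}
Let $h\in\CI$, and let $\xi\in V$ have weight $\rho-\b$. Then
\[
\operatorname{ord}\phi(\dot u^{-1}h\dot v\,\xi)\ge\<\wt(u,v),\rho\>-\operatorname{ht}(\b).
\]
\end{lemma}

\begin{proof}
First let $\xi=\xi_\rho$, and assume that the coefficient is nonzero. Then $\dot u^{-1}h\dot v=n\e^\eta p$ with $n\in U^-((\e))$ and $p\in T[[\e]]U((\e))$, and the order is $\<\eta,\rho\>$. For $\kappa$ sufficiently dominant we have $\e^\kappa p\e^{-\kappa}\in\CI$. Hence
\[
\dot un\e^{\eta-\kappa}\CI=h\dot v\e^{-\kappa}\CI\in\tB_{vt^{-\kappa}}.
\]
Contracting $n$ to $1$ by a cocharacter of $T$, we obtain $ut^{-(\kappa-\eta)}\le vt^{-\kappa}$. So $\eta\ge\wt(u,v)$ by \eqref{eq:Sch}.

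Consider the space of all $\xi'\in V[\e]$ such that $\operatorname{ord}\phi(\dot u^{-1}h\dot v\xi')\ge\<\wt(u,v),\rho\>$ for every $h\in\CI$. We have shown that it contains $\xi_\rho$. Let $F_i$ be a root vector for $-\a_i$. For $c\in\BC$, the loop $\dot v\exp(c\e F_i)\dot v^{-1}$ lies in $\CI$. So the space is stable under $\exp(c\e F_i)$, and hence under $\e F_i$. It therefore contains $\e^{\operatorname{ht}(\b)}\xi$.
\end{proof}

\subsection{Algebraicity}
Give $V$ a $K$-invariant Hermitian form, with adjoint $g\mapsto g^\dagger$. Extend the adjoint to $G[\e^{\pm1}]$ by $g^\dagger(\e)=g(\bar\e^{-1})^\dagger$. Then $k^\dagger=k^{-1}$ for $k\in L_{\mathrm{alg}}K$, and $(\CI^-)^\dagger\subset\CI$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose that $d\ne\wt(u,v)$. By Lemma \ref{lem:surface}(1), the pullback of the ample bundle $\CL_{-\rho}$ under $e_x$ has negative degree on a curve in $\CT^{\mu,x}_{u,v,d}$. So $e_x$ is not a morphism.

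Now let $d=\wt(u,v)$ and $f\in M_d^\circ(u,v)$. We show that $e_x(j(f))=f(1)$. Let $g=h^-\dot u\e^{-\mu}\dot x^{-1}$ be as in \eqref{eq:minus}. Write $g=kp$ with $k\in L_{\mathrm{alg}}K$ and $p\in\CI\cap G[\e]$. Since $k\CI=j(f)$, we also have $k=h\dot v\e^{-\nu}\dot x^{-1}p'$ with $h,p'\in\CI$. From $p^\dagger=g^\dagger k$ we obtain an identity of linear forms on $V$:
\begin{equation}\label{eq:forms}
\phi\,\dot x^{-1}p^\dagger=\psi\,\dot x^{-1}p',\qquad\text{where }\ \psi=\phi\,\e^\mu\dot u^{-1}(h^-)^\dagger h\dot v\e^{-\nu}.
\end{equation}
By Lemma \ref{lem:order} and the equality $\nu=\mu+\wt(u,v)$, the form $\psi$ has order at least $\<\nu,\b\>-\operatorname{ht}(\b)$ on the weight space of $\rho-\b$. This number is positive for $\b\ne0$. So $\psi\in c\phi+\e V^*[[\e]]$ for some $c\in\BC$.

The left-hand side of \eqref{eq:forms} is a polynomial in $\e^{-1}$, and the right-hand side is a power series in $\e$. Both are thus constant, with value
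\[
\phi\,\dot x^{-1}p(0)^\dagger=c\,\phi\,\dot x^{-1}p'(0).
\]
Since $p(0)^\dagger\in B^-$, this form is supported on weights $\ge x(\rho)$. Since $p'(0)\in B$, it is supported on weights $\le x(\rho)$. So it is a multiple of $\phi\,\dot x^{-1}$. Taking adjoints, we see that $p$ preserves the line through $\dot x\xi_\rho$. Hence $k\dot xB=g\dot xB=f$ on $\BC^*$, and $e_x(j(f))=f(1)$.

Thus $e_x$ is continuous on the normal projective variety $\CT^{\mu,x}_{u,v,d}$ and regular on its open stratum. By the Riemann extension theorem and GAGA, it is a morphism. Its image is the closure of $\{f(1)\mid f\in M_d^\circ(u,v)\}$, which is $\Gamma_d(u,v)$.
\end{proof}

\begin{corollary}[{\cite[Conjecture E]{HY26}}]
For fixed $u$ and $v$, all the affine models of \cite{HY26} have the same evaluation image. It is a closed subvariety of $\CB$, and in type $A$ it is the tilted Richardson variety of \cite{GGG26}.
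\end{corollary}

\begin{proof}
These models are the varieties $\CT_{u,v,\wt(u,v)}^{\mu+\wt(x,u),x}$, where $\wt(x,u)+\wt(u,v)=\wt(x,v)$ and $\mu$ is $(3\ell(w_0)+3)$-regular. Since $\<\wt(x,z),\rho\>\le\ell(w_0)$ \cite[Lemma 1.3]{HY26}, every $\mu+\wt(x,z)$ is $3$-regular. By Theorem \ref{thm:D}, the image is $\Gamma_{\wt(u,v)}(u,v)$. In type $A$, this curve neighborhood is the tilted Richardson variety by \cite[Theorem 1.7]{GGG26}.
\end{proof}

\end{document}
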